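\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\catqot}{/\hskip-3pt/}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spe}{sp}
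\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\title[Hitchin pairs with operators]{Projective moduli for Hitchin pairs with differential and difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Hitchin \cite{Hi}, Nitsure \cite{Ni} and Yokogawa \cite{Yo} constructed quasi-projective moduli spaces for sheaves $\E$ with a twisted endomorphism $\phi\colon\E\to\E\otimes L$. Simpson \cite{Si1} replaced $\phi$ by the action of a sheaf of rings of differential operators $\Lambda$, and Langer \cite{La3} extended this to noetherian base schemes. In \cite[Thm.~7.1]{Sch}, Schmitt obtained a \emph{projective} moduli space by adding a scalar $\eps$, rescaling $\eps$ and $\phi$ together, and discarding the nilpotent objects. There, $\E$ is torsion free on a smooth complex projective variety and $L$ is a line bundle. Hausel \cite{Hau} gave a symplectic construction in rank two on curves. De Cataldo \cite{dC} found projective compactifications over smooth complex families, for principal Higgs bundles and for $\Lambda$ of polynomial type.

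Less is known when the operators are not $\O_X$-linear. Simpson \cite[\S11]{Si3} constructed a proper compactification of the moduli space of integrable connections. On curves, its projectivity was proved by Arinkin and Fedorov \cite{AF}; see de Cataldo and Zhang \cite{dCZ} for positive and mixed characteristic. In higher dimensions it is recorded as unknown in \cite{AF} and in \cite[Rem.~3.1.2]{dC}.

The aim of this paper is to extend Schmitt's theorem to pure sheaves of any dimension $d$, on any projective scheme over any noetherian base. We replace $\phi$ by the action of an algebra $R$ of operators generated by a finite correspondence, with arbitrary relations. This covers all differential operators, and also difference operators $\sigma^*\E\to\E\otimes L$. We prove the following.
\begin{itemize}
\item For $d\le2$, semistable Hitchin pairs have a projective moduli space for every $R$. For $d\ge3$, the same is true if the correspondence preserves the numerical class of the polarization up to scalars (Theorem~\ref{Main}). This condition holds for every $\Lambda$.
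\item For each $d\ge3$, the statement without this condition is false, even if all rational Chern classes are required to vanish (Theorem~\ref{Counter}).
\item Simpson's compactification of the de Rham moduli space is projective, in every dimension and for every complex reductive group (Corollary~\ref{deRham}).
\end{itemize}

The projectivity proofs in \cite{dC} and \cite{dCZ} use a Hitchin map. In our setting there need not be one, even on the boundary. We show instead that the boundary class is nef on families with constant support, and that this suffices. The other new step is the proof of boundedness for $d\le2$. Related boundedness problems for sheaves with several polarizations are studied in \cite{GRT} and \cite{PRT}.

The paper is arranged as follows. The first section treats quotients by $\Gm$ and isolates what has to be checked. We then define Hitchin pairs, prove boundedness, and construct a parameter space and its $\SL(V)$-quotient by the method of \cite{Si1}. After a version of Langton's theorem, we prove the main result.

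Throughout, $S$ is a noetherian scheme, all schemes are noetherian $S$-schemes, and ``fibre'' means geometric fibre, except for the generic and special fibres over a valuation ring or a curve. We write $\F^\oplus$ for a finite direct sum of copies of $\F$.

\section{Compactifying by a quotient of the multiplicative group}
\label{Quot}

Let $Y$ be a projective $S$-scheme with a $\Gm$-action and a linearized relatively ample line bundle $\Theta$. Let $N\subset M\subset Y$ be invariant subsets, with $N$ closed in $Y$ and $M$ open. The letter $A$ will denote a discrete valuation ring over $S$, with fraction field $K$, valuation $v$ and uniformizer $t$. Extensions of $A$ are extensions of discrete valuation rings. A point $y\in Y(K)$ has a specialization $\spe(y)\in Y$. We assume that for all $A$, all $y\in M(K)$ and all $z\in K^*$:
\begin{enumerate}
\item[(a)] $\spe(zy)\in M$ if $v(z)$ is sufficiently large;
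\item[(b)] if $\spe(y)\in M$ and $v(z)>0$, then $\spe(zy)\in N$.
\end{enumerate}
Put $U:=M\setminus N$. For a geometric point $y\in M(\kappa)$, let $y_0$ and $y_\infty$ be the limits of $zy$ in $Y$ for $z\to0$ and $z\to\infty$. Applying (b) over $\kappa[[t]]$ to $y$ and to $t^{-1}y$, and using that $N$ is closed, we find
\begin{equation}\label{limits}
y_0\in N,\qquad\text{and}\qquad y_\infty\in M\iff y\in N.
\end{equation}
A section $\theta$ of $\Theta^j$ is \emph{homogeneous of weight $w_\theta$} if, as a function on the total space of $\Theta^{-1}$, it satisfies $\theta(z\tilde y)=z^{w_\theta}\theta(\tilde y)$.

The next statement is a form of \cite[Thm.~11.2]{Si3}; see also \cite{dCZ}. We give a proof because we need its charts.

\begin{Prop}\label{Proper}
The geometric quotient $\M:=U/\Gm$ exists and is proper over $S$.
\end{Prop}

\begin{proof}
We may assume that $S$ is affine. Every invariant open subset of $Y$ is a union of affine open sets $Y_\theta=\{\theta\ne0\}$ with $\theta$ homogeneous. By (\ref{limits}), no point of $U$ is fixed. So near each point of $U$ there is an invertible homogeneous function of non-zero weight. After shrinking and taking powers, we obtain a finite covering of $U$ by sets $U_i=Y_{\theta_i}$, together with units $f_i$ on $U_i$ of a common weight $l>0$. All orbits in $U$ are one-dimensional, hence closed. The spectra $\M_i$ of the rings of functions of weight zero on $U_i$ are therefore geometric quotients of finite type. They glue to $\M$.

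The subscheme $\{f_i=1\}$ is finite and surjective over $\M_i$. Thus two $A$-points of $\M$ which agree over $K$ lift, after an extension of $A$, to $y,y'\in U(A)$ with $y'=zy$ over $K$. Condition (b), applied to $y$ and to $y'$, gives $v(z)=0$. So the two points agree, and $\M$ is separated.

Now let $y\in U(K)$. We have to find $z$, in an extension of $K$, with $\spe(zy)\in U$. Choose finite sets $J_1,J_2$ of homogeneous sections of one power of $\Theta$ such that
$$M=\bigcup_{\theta\in J_1}Y_\theta,\qquad Y\setminus N=\bigcup_{\theta\in J_2}Y_\theta.$$
The sections in $J_1\cup J_2$ have no common zero. Trivialize $y^*\Theta$ and put
$$g_i(q):=\min_{\theta\in J_i}\bigl(v(\theta(y))+w_\theta q\bigr),\qquad q\in\Q.$$
If $v(z)=q$, then $\spe(zy)\in M$ if and only if $g_1(q)\le g_2(q)$, and $\spe(zy)\notin N$ if and only if $g_2(q)\le g_1(q)$. By (a), we have $g_1(q)\le g_2(q)$ for some $q$. Among the sections which do not vanish at $y$, those of largest weight do not vanish at $y_\infty$. By (\ref{limits}), none of these lies in $J_1$. Hence $g_2(q)<g_1(q)$ for $q\ll0$. The $g_i$ are continuous and piecewise linear with rational coefficients, so $g_1(q)=g_2(q)$ for some $q\in\Q$.
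\end{proof}

For sufficiently divisible integers $j$ and $w$, the sections of $\Theta^j$ of weight $w$ form a line bundle on $\M$, generated on $\M_i$ by a monomial in $\theta_i$ and $f_i$. It depends additively on $(j,w)$. We write it as $j\Theta+wD$, which defines $\Q$-line bundles $\Theta$ and $D$ on $\M$. If $y$ is a fixed point and a homogeneous section $\theta$ of $\Theta^j$, $j>0$, does not vanish at $y$, then $w_\theta/j$ depends only on $y$. Let $w_0$ be the largest of the finitely many values taken at fixed points in $M$.

\begin{Prop}\label{Ample}
Let $F$ be a closed subscheme of a fibre of $\M\to S$ on which $D$ is nef. Then $\Theta+wD$ is ample on $F$ for every rational $w>w_0$.
\end{Prop}

\begin{proof}
Let $Z\subset F$ be an integral closed subscheme of positive dimension. Take $y\in U$ over a point of $Z$, and a homogeneous section which does not vanish at $y_0$. It does not vanish at $y$ either. Since $y_0\in M$, the class $\Theta+w'D$ is $\Q$-effective on $Z$ for some $w'\le w_0$.

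Next, choose $i$ with $Z\cap\M_i\ne\emptyset$. This affine set is the non-vanishing locus on $Z$ of a power of $\theta_i$, so $\Theta+w''D$ is big on $Z$ for some $w''$. For small rational $\delta>0$,
$$\Theta+wD=(1-\delta)(\Theta+w'D)+\delta(\Theta+w''D)+cD\qquad\text{with }c>0.$$
Hence $\Theta+wD$ is big on a projective birational model of $Z$. Taking curves for $Z$ shows that it is nef on $F$. It follows that $(\Theta+wD)^{\dim Z}\cdot Z>0$ for all $Z$. The Nakai--Moishezon criterion for proper schemes \cite{Kl} applies.
\end{proof}

The degree of $D$ on a curve can be read off as follows.

\begin{Lem}\label{Degree}
Let $g$ be a morphism from a smooth projective curve $C$ to a fibre of $\M\to S$. After replacing $C$ by a finite cover, there are a lift $y\in U(K)$ of the generic point and a divisor $\sum q_x\,x$ of degree $\deg g^*D$ with the following property. For every closed point $x\in C$ and every $z\in K^*$ with $v_x(z)=q_x$, the specialization of $zy$ at $x$ lies in $U$.
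\end{Lem}

\begin{proof}
Choose the cover so that $y$ exists and all the values $f_i(y)$ which are defined are $l$-th powers. For $g(x)\in\M_i$ put $q_x:=-v_x(f_i(y))/l$. As the $f_i$ are local generators of $lD$, this does not depend on $i$, and $g^*(lD)\cong\O_C(l\sum q_x\,x)$. Let $v_x(z)=q_x$. Then $f_i(zy)$ is a unit at $x$. If $h$ is a function of weight $w$ on $U_i$, then $h^lf_i^{-w}$ is a function on $\M_i$, so $h(zy)$ is regular at $x$. Thus $zy$ specializes into $U_i$.
\end{proof}

\section{Hitchin pairs}

Fix a closed subscheme $X\subset\P^\nu_S$, with hyperplane class $H$, and a Hilbert polynomial $P$ of degree $d$. For a coherent sheaf $\F$ of dimension at most $d$ on a fibre of $X$, write
$$P_\F(m)=r_\F\frac{m^d}{d!}+a_\F\frac{m^{d-1}}{(d-1)!}+\cdots.$$
We call $r_\F$ the multiplicity and, for $d,r_\F>0$, $\mu(\F):=a_\F/r_\F$ the slope. The multiplicity given by $P$ is denoted by $r$. ``Pure'' means pure of dimension $d$. A subsheaf of a pure sheaf is \emph{saturated} if the quotient is pure or zero, and $\ol\F$ denotes the saturation of $\F$.

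\subsection{Operator algebras}
We use the bimodules of \cite{AV} and \cite{VdB}. A \emph{kernel} is a coherent sheaf $\B$ on $X\times_SX$ whose support is finite over $X$ under both projections $p_1,p_2$. For a quasi-coherent sheaf $\F$ on $X_T$, set
$$\B*\F:=p_{1*}(\B_T\otimes p_2^*\F).$$
This functor is right exact and $\O_T$-linear, and commutes with every base change. It preserves coherence and does not increase the dimension of supports. The composition of two such functors is given by the convolution $\B*\B'$, which is again a kernel. The identity is given by the diagonal $\O_\Delta$.

An \emph{operator algebra} $R$ consists of kernels $R_k$ for $k\ge0$, associative surjective products $R_j*R_k\to R_{j+k}$, a unit $\O_\Delta\to R_0$, and a homomorphism $e\colon\O_\Delta\to R_1$. We put $R_{\le r}:=R_0\oplus\dots\oplus R_r$.

We call $R$ \emph{polarized} if, for each irreducible component $Z$ of the support of $R_0\oplus R_1$, there is a rational number $q>0$ such that $p_1^*H$ and $q\,p_2^*H$ are numerically equivalent on the fibres of $Z\to S$.

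\subsection{Modules and Hitchin pairs}
A \emph{family of modules} parametrized by $T$ is a triple $(\E,\eps,\phi)$. Here $\E$ is a $T$-flat coherent sheaf on $X_T$, $\eps\in H^0(T,\O_T)$, and $\phi=(\phi_k\colon R_k*\E\to\E)_{k\ge0}$ is an associative and unital action with $\phi_1\circ(e*\E)=\eps\cdot\id$. Over a field we speak of a \emph{module}. The group $\Gm$ acts on modules by
$$z\cdot(\E,\eps,(\phi_k)):=(\E,z\eps,(z^k\phi_k)).$$

A \emph{Hitchin pair of type $(R,P)$} is a pure module with Hilbert polynomial $P$ on a fibre of $X$. Two Hitchin pairs are \emph{equivalent} if they are isomorphic after such a rescaling. A \emph{family of Hitchin pairs} is a quadruple $(\E,\eps,\phi,\fM)$, with a line bundle $\fM$ on $T$, a section $\eps$ of $\fM$ and homomorphisms $\phi_k\colon R_k*\E\to\E\otimes\fM^k$. We require that local trivializations of $\fM$ turn it into families of pure modules with Hilbert polynomial $P$. Two families are equivalent if there are isomorphisms of the sheaves and of the line bundles which respect $\eps$ and $\phi$.

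\begin{Ex}\label{Examples}
(i) For any kernel $\B$, take $R_1=\O_\Delta e\oplus\B$ and $R_k=R_1^{*k}$. A Hitchin pair is then given by $\E$, $\eps$ and an arbitrary homomorphism $\B*\E\to\E$. For $\B=\Delta_*L^{-1}$ these are the objects of \cite{Sch}. We may replace $L^{-1}$ by any coherent sheaf. The graphs of finite endomorphisms $\sigma_i$ of $X$ give tuples $\sigma_i^*\E\to\E\otimes L_i$. Relations, such as integrability, are imposed by passing to a quotient of $R$.

(ii) Let $\Lambda=\bigcup\Lambda_k$ be a sheaf of rings of differential operators \cite[\S2]{Si1}. Take $R_k=\Lambda_k$ and $e=1\in\Lambda_1$. These kernels are supported on the diagonal, so $R$ is polarized. Modules with $\eps=1$ are $\Lambda$-modules, and modules with $\eps=0$ are $\gr\Lambda$-modules. If $X/S$ is smooth and $\Lambda$ is the ring of crystalline differential operators, the modules are the sheaves with an integrable $\eps$-connection.
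\end{Ex}

\subsection{(Semi)stability}
For a subsheaf $\F$ of a module $\E$, let $R_k\F$ be the image of $R_k*\F\to\E$. Then $R_j(R_k\F)=R_{j+k}\F$. We call $\F$ a \emph{submodule} if $R_0\F+R_1\F\subset\F$. Put
$$\beta(\F):=rP_\F-r_\F P.$$
This is additive in exact sequences. Polynomials are ordered by their values at large arguments.

A pure module with Hilbert polynomial $P$ is a \emph{(semi)stable module} if, over the algebraic closure of the ground field, $\beta(\F)\ (\le)\ 0$ for every submodule $0\ne\F\subsetneq\E$. As usual, $(\le)$ means $<$ for stability and $\le$ for semistability. A module is \emph{nilpotent} if $\phi_k=0$ for some $k$. Nilpotence passes to submodules, quotients and extensions. A \emph{(semi)stable Hitchin pair} is a (semi)stable module which is not nilpotent. In the situation of \cite{Sch}, this is the definition given there. Let $M^{(s)s}_{(R,P)}$ be the functor of equivalence classes of families of (semi)stable Hitchin pairs.

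\begin{Lem}\label{Sat}
Let $\E$ be a pure module of multiplicity $r$.
\begin{enumerate}
\item For every subsheaf $\F$, the saturation of $\sum_{k\le r}R_k\F$ is a submodule. In particular, saturations of submodules are submodules.
\item Let $\K$ be a saturated subsheaf. The largest subsheaf $\K'$ with $R_k\K'\subset\K$ for all $k\le r$ is a saturated submodule.
\item $\E$ is nilpotent if and only if $\phi_r=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\K$ is saturated and $R_k\F\subset\K$, then $R_k\ol\F\subset\K$. Indeed, $R_k*\ol\F\to\E/\K$ factors through $R_k*(\ol\F/\F)$, which has dimension less than $d$. Also, nested saturated subsheaves of equal multiplicity coincide.

(1) Assume $\F\ne0$, and let $\F_j$ be the saturation of $\sum_{k\le j}R_k\F$. Then $R_0\F_j\subset\F_j$ and $R_1\F_j\subset\F_{j+1}$. Two consecutive members of $\F_0\subset\dots\subset\F_r$ coincide. This sheaf is a submodule containing $\F$, so it equals $\F_r$.

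(2) Assume $\K\ne\E$, and let $\K_j$ be the largest subsheaf with $R_k\K_j\subset\K$ for all $k\le j$. It is saturated, $R_0\K_j\subset\K_j$, and $R_1\K_{j+1}\subset\K_j$. Two consecutive members of $\K_0\supset\dots\supset\K_r$ coincide. This sheaf is a submodule contained in $\K$, so it equals $\K_r$.

(3) Let $\K_j$ now be the largest subsheaf with $R_j\K_j=0$. It is saturated, $\K_0=0$, and $\K_{j+1}$ is the largest subsheaf with $R_1\K_{j+1}\subset\K_j$. So the chain increases strictly until it becomes constant, at the latest for $j=r$.
\end{proof}

\section{Boundedness}

For $d=0$, all sheaves with Hilbert polynomial $P$ form a bounded family. In this section we assume $d\ge1$. We use the following facts, which hold in all characteristics.

\smallskip
\noindent(B1) The pure sheaves on the fibres of $X$ with Hilbert polynomial $P$ and $\mu_{\max}\le c$ form a bounded family \cite[Thm.~4.4]{La1}.

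\noindent(B2) In a bounded family of pure sheaves, the saturated subsheaves with slope at least $c$ form a bounded family. This is Grothendieck's lemma \cite[1.7.9]{HL}.

\noindent(B3) There is a constant $b\ge0$ such that every slope-semistable pure sheaf $\F$ with $r_\F\le r$ satisfies
$$d!\,h^0(\F)\le r_\F[b+\mu(\F)]_+^d,\qquad d!\,h^d(\F)\le r_\F[b-\mu(\F)]_+^d,$$
where $[x]_+=\max(x,0)$. The first inequality is the Le Potier--Simpson estimate, in the form of \cite[\S3]{La2}. The second is the first for the dual $\F^D=\mathcal Ext^{\nu-d}(\F,\omega_{\P^\nu})$. This sheaf is pure and slope-semistable, with multiplicity $r_\F$ and slope $-\mu(\F)$ (cf.\ \cite[\S1.1]{HL}), and $h^0(\F^D)=h^d(\F)$.
\smallskip

We apply (B3) to other pure sheaves by summing over the Harder--Narasimhan factors.

\begin{Lem}\label{Transfer}
Let $\B$ be a kernel with schematic support $Z$. There is an integer $a$ with the following property. For every non-zero homomorphism $\B*\F\to\cQ$, with $\F$ and $\cQ$ coherent on a fibre $X_s$, there is a coherent sheaf $\G\ne0$ on $Z_s$ such that $p_{2*}\G$ is a quotient of $\F(-a)^\oplus$ and $p_{1*}\G$ is a subsheaf of $\cQ(a)^\oplus$.
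\end{Lem}

\begin{proof}
Choose $a$ so that $(p_{1*}\B)(a)$ and $(p_{2*}\O_Z)(a)$ are globally generated on all fibres. Let $\mathcal H$ be the sheaf on $Z_s$ with $p_{1*}\mathcal H=\mathcal Hom(p_{1*}\B_s,\cQ)$. Then $p_{1*}\mathcal H\subset\cQ(a)^\oplus$. By adjunction we have a non-zero homomorphism $p_2^*\F\to\mathcal H$ on $Z_s$. Its image $\G$ has the required properties, because $p_{2*}p_2^*\F=\F\otimes p_{2*}\O_{Z_s}$.
\end{proof}

Let $\fS(c)$ be the family of pure modules with Hilbert polynomial $P$ all of whose non-zero submodules have slope at most $c$.

\begin{Thm}\label{Bounded}
Suppose that $d\le2$ or that $R$ is polarized. Then the sheaves occurring in $\fS(c)$ form a bounded family, for every $c$.
\end{Thm}

\begin{proof}
By (B1), we have to bound $\mu_{\max}(\E)$ for $\E\in\fS(c)$. All constants below are independent of $\E$ and of the fibre.

\emph{The polarized case.} We adapt the argument of \cite[Prop.~3.2]{Ni}. Filter $R_0\oplus R_1$ so that the finitely many factors $\B_j$ have irreducible supports. Let $q_j$ be the corresponding proportionality factors, and choose $a$ as in Lemma~\ref{Transfer} for all $\B_j$. Let $(\E_i)$ be the Harder--Narasimhan filtration of the sheaf $\E$, with slopes $\mu_1>\dots>\mu_l$. Then $l\le r$ and $\mu_l\le c$.

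If $\mu_i>c$, then $\E_i$ is not a submodule. By right exactness, there is a non-zero homomorphism $\B_j*\E_i\to\E/\E_i$ for some $j$. The sheaf $\G$ of Lemma~\ref{Transfer} is pure, and
$$\mu(p_{2*}\G)\ge\mu_i-a,\qquad \mu(p_{1*}\G)\le\mu_{i+1}+a.$$
Euler characteristics of twists depend only on the numerical class of the twist \cite{Kl}. So $P_{p_{1*}\G}(m)=P_{p_{2*}\G}(q_jm)$, and $\mu(p_{2*}\G)=q_j\mu(p_{1*}\G)$. We obtain $\mu_i\le q_j(\mu_{i+1}+a)+a$. Descending from the first index with $\mu_i\le c$, we bound $\mu_1$ in fewer than $r$ steps.

\emph{The case $d\le2$.} We first bound $h^0(\E(1))$ and $h^d(\E)$.

Assume $h^0(\E(1))\ne0$. Let $\F$ be the image of $H^0(\E(1))\otimes\O(-1)\to\E$, and put $\F':=\sum_{k\le r}R_k\F$. This is a quotient of $(R_{\le r}*\O(-1))^\oplus$, so $\F'(n)$ is globally generated for a constant $n$. Its last Harder--Narasimhan factor has a non-zero section, whence $\mu_{\min}(\F')\ge-n-b$ by (B3). By Lemma~\ref{Sat}(1), $\mu(\F')\le\mu(\ol{\F'})\le c$. Thus $\mu_{\max}(\F')$ is bounded above, and so is $h^0(\E(1))=h^0(\F'(1))$.

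Assume $h^d(\E)\ne0$, and recall that $H^d$ is right exact on sheaves of dimension at most $d$. Let $\K\subset\E$ be maximal with $H^d(\K)=0$, and put $\cQ:=\E/\K$. Every non-zero subsheaf of $\cQ$ has non-zero $H^d$. In particular, $\cQ$ is pure. By projecting to a summand, we see that every non-zero subsheaf of $\cQ^\oplus$ has non-zero $H^d$ as well. Let $\K'\subset\K$ be the submodule of Lemma~\ref{Sat}(2), and put $\E':=\E/\K'$. Then $h^d(\E)=h^d(\cQ)\le h^d(\E')$. Since $\K'$ is a submodule, $\mu(\E')$ is bounded below.

Let $\F\subset\E'$ be the first step of the Harder--Narasimhan filtration. By the maximality of $\K'$, the action induces a non-zero homomorphism $R_{\le r}*\F\to\cQ$. Apply Lemma~\ref{Transfer} to $R_{\le r}$. We get $H^d(\G\otimes p_1^*\O(-a))\ne0$. As $p_2^*\O(1)$ is ample on $Z$ over $S$, there is a constant $a'$ such that $p_1^*\O(-a)$ is a quotient of $p_2^*\O(-a')^\oplus$ on every fibre of $Z$. Right exactness gives $H^d(\G\otimes p_2^*\O(-a'))\ne0$, and then $H^d(\F(-a-a'))\ne0$. By (B3), $\mu_{\max}(\E')\le a+a'+b$. Hence $\mu_{\min}(\E')$ is bounded below, and (B3) bounds $h^d(\E')$.

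Finally, let $\F\subset\E$ be the step of the Harder--Narasimhan filtration made up of the factors of slope greater than $b$. We may assume $\F\ne0$. These slopes are positive, so $\mu_{\max}(\E)\le a_\F$. By (B3), $H^d(\F(1))=0$. Since $d\le2$, this gives
$$P_\F(1)\le h^0(\E(1)).$$
For $d=1$ we have $P_\F(1)=r_\F+a_\F$, and we are done. For $d=2$ we have $P_\F(1)=r_\F/2+a_\F+\chi(\F)$ and
$$\chi(\F)=P(0)-\chi(\E/\F)\ge P(0)-h^0(\E/\F)-h^2(\E).$$
All slopes of $\E/\F$ are at most $b$, so the right hand side is bounded below. Thus $a_\F$ is bounded above.
\end{proof}

The range $d\le2$ cannot be enlarged.

\begin{Thm}\label{Counter}
For every $d\ge3$ there are a smooth complex projective variety $X$ of dimension $d$ and an operator algebra $R$, given by finitely many automorphisms, with the following property. The stable Hitchin pairs of rank $96$ with vanishing rational Chern classes are unbounded, for every polarization. They have no coarse moduli space of finite type.
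\end{Thm}

\begin{proof}
Let $C$ be an elliptic curve, and let $\GL_3(\Z)$ act on $X:=C^3$. Let $dx_i,dy_i$ be the pull-backs to $X$ of an oriented basis of $H^1(C,\Z)$. A symmetric integral matrix $\eta$ defines an integral $(1,1)$-class $\omega_\eta:=\sum\eta_{ij}\,dx_i\wedge dy_j$. We have $g^*\omega_\eta=\omega_{g^T\eta g}$ and $\omega_\eta^3=6\det\eta$, and $\omega_\eta^2$ is a linear function of the adjugate of $\eta$. Put
$$\xi:=-\begin{pmatrix}1&1&0\\1&1&1\\0&1&3\end{pmatrix},\qquad\text{so that}\quad\det\xi=1,\quad\tr\xi=-5,\quad\tr\xi^{-1}=5.$$
Let $W$ be the group of the $48$ signed permutation matrices, and put $\Sigma:=W\cup\xi^{-1}W$. The matrices $g^T\xi g$, $g\in\Sigma$, are the $w^T\xi w$ and the $w^T\xi^{-1}w$, $w\in W$. Their sum is zero, because $\sum_ww^T\eta w=16\tr(\eta)\cdot\id$. Taking adjugates exchanges the two lists. Therefore
$$\sum_{g\in\Sigma}g^*\omega_\xi=0,\qquad\sum_{g\in\Sigma}g^*\omega_\xi^2=0.$$
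Let $L$ be a line bundle of class $\omega_\xi$, and let $\mathcal I_k$ be the ideal of $k^3$ distinct points. Set
$$\F_k:=L^k\otimes\mathcal I_k,\qquad\E_k:=\bigoplus_{g\in\Sigma}g^*\F_k.$$
Then $\mathrm{ch}(\F_k)=1+k\omega_\xi+k^2\omega_\xi^2/2$, and so $\mathrm{ch}(\E_k)=96$.

Define $R$ as in Example~\ref{Examples}(i) by the automorphisms $\sigma_{gh}:=g^{-1}h$, $(g,h)\in\Sigma^2$. Equip $\E_k$ with $\eps=1$ and the maps
$$\sigma_{gh}^*\E_k\lra\sigma_{gh}^*g^*\F_k=h^*\F_k\lra\E_k$$
given by projection and inclusion. A non-zero submodule has a non-zero projection to some summand. So it meets every summand non-trivially and has rank $96$. Thus $\E_k$ is stable. The locus where $\E_k$ is not locally free has at least $k^3$ components, so the $\E_k$ are unbounded. For $d>3$, pull everything back to $C^3\times\P^{d-3}$.

Suppose that there is a coarse moduli space of finite type. The pairs whose sheaf is $n$-regular form a constructible subset of it, and these subsets increase and cover all closed points. As $\C$ is uncountable, one of them is everything. This contradicts unboundedness.
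\end{proof}

\emph{From now on, we assume that $d\le2$ or that $R$ is polarized.}

\section{A parameter space for semistable modules}

\begin{Lem}\label{Sections}
For $n\gg0$, the following holds for every semistable module $\E$ and every saturated submodule $\F\subset\E$. If $\beta(\F)=0$, then $\F$ is $n$-regular. If $\beta(\F)<0$, then $r\,h^0(\F(n))<r_\F P(n)$.
\end{Lem}

\begin{proof}
This is clear for $d=0$. Otherwise $\mu_{\max}(\E)\le c_1$ for a constant $c_1$, by Theorem~\ref{Bounded}. If $\mu(\F)<c_0\le c_1$ and $n$ is large, then (B3) gives
$$d!\,h^0(\F(n))\le(r_\F-1)(n+c_1+b)^d+(n+c_0+b)^d.$$
Fix $c_0$ sufficiently negative. Comparing the coefficients of $n^d$ and $n^{d-1}$, we see that the right hand side is less than $d!\,r_\F P(n)/r$ for $n\gg0$. The remaining $\F$ form a bounded family by (B2), and for them the assertion is clear.
\end{proof}

Fix such an $n$, put $p:=P(n)$, and let $V$ be the free $\O_S$-module of rank $p$. Let $\fQ$ be the projective Quot scheme of quotients
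$$q=(q_0,\dots,q_r)\colon\ R_{\le r}*(V\otimes\O_X(-n))\lra\E$$
with Hilbert polynomial $P$. Consider a family of semistable modules on $\pi\colon X_T\to T$ with an isomorphism $V_T\cong\pi_*\E(n)$. It gives a surjection $u\colon V\otimes\O(-n)\to\E$, and a $T$-point of $\fQ$ with $q_k:=\phi_k\circ(R_k*u)$.

\begin{Prop}
This identifies the functor of such families with a locally closed subscheme $\fP\subset\fQ$. The stable locus in $\fP$ is open, and the nilpotent locus is closed.
\end{Prop}

\begin{proof}
We use that the vanishing of a homomorphism from a coherent sheaf on $X_T$ to a $T$-flat coherent sheaf is represented by a closed subscheme of $T$ \cite[7.7.8]{EGA}.

On $\fQ$, define $u$ by composing $q_0$ with the unit. Pass to the open subscheme where $\E$ is pure and $n$-regular and $u$ induces $V\cong H^0(\E(n))$. There $u$ is surjective, and $\ker u$ commutes with base change. The vanishing of $q_k$ on $R_k*\ker u$ is a closed condition. It means that $q_k=\phi_k\circ(R_k*u)$ for a unique $\phi_k$. For $k>r$, we require that the $k$-th iterate of $\phi_1$ factor through $R_k*\E$, which defines $\phi_k$. We also require that $\phi$ be associative and unital. Finally, we require $\phi_1\circ(e*\E)=\eps\cdot\id$, where $\eps$ is the first diagonal entry of the matrix which the left hand side induces on $V$. All these conditions are closed, and so is $\phi_r=0$.

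By (B2), the saturated submodules with $\beta\ge0$ in the resulting family have finitely many Hilbert polynomials. For each of them, the submodules with this polynomial form a closed subscheme of a relative Quot scheme. Hence semistability and stability are open conditions.
\end{proof}

The group $\GL(V)$ acts on $\fQ$, and $\Gm$ acts by $q_k\mapsto z^kq_k$. The two actions commute and preserve $\fP$ and its schematic closure $\ol\fP$. They are linearized in $\det\pi_*\E(m)$, which is relatively very ample for $m\gg0$. On $\fP$, the second action is the rescaling of modules. The centre of $\GL(V)$ acts trivially, so the $\SL(V)$-orbits in a fibre of $\fP$ are the isomorphism classes of semistable modules.

\section{The semistable points and the $\SL(V)$-quotient}
\label{GIT}

We recall the invariant theory that we need (\cite{Se}, \cite{FK}, \cite[Thm.~5.3.1]{Al}; see also \cite[\S1]{La3}). The semistable locus $\ol\fP^{ss}$ is open, and is described on the fibres by the Hilbert--Mumford criterion. There is an affine morphism
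$$\varpi\colon\ol\fP^{ss}\lra Y:=\ol\fP^{ss}\catqot\SL(V),$$
which is a categorical quotient over every open subset of $Y$. The scheme $Y$ is projective over $S$, and its geometric points are the closed orbits in the fibres. A power of $\det\pi_*\E(m)$ descends to a $\Gm$-linearized relatively ample line bundle $\Theta$. Closed invariant sets have closed images. Finally, after an extension of $A$, every $K$-point of $\ol\fP^{ss}$ has an $\SL(V)$-translate which extends to an $A$-point \cite[Thm.~A.8]{AHH}.

A semistable module has a Jordan--H\"older filtration, that is, a maximal chain of submodules with $\beta=0$. The associated graded module $\gr\E$ is semistable and is unique up to isomorphism.

\begin{Prop}\label{Points}
For $m\gg0$ we have $\fP\subset\ol\fP^{ss}$, and $\fP=\varpi^{-1}(M)$ for a $\Gm$-invariant open subset $M\subset Y$. Two semistable modules give the same geometric point of $M$ if and only if their graded modules are isomorphic.
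\end{Prop}

\begin{proof}
Let $x$ be a geometric point of $\fP$. For a subspace $V'\subset V$, put
$$\F_{V'}:=q\bigl(R_{\le r}*(V'\otimes\O(-n))\bigr),\qquad\delta(V'):=p\,P_{\F_{V'}}-\dim V'\cdot P.$$
Only finitely many polynomials $\delta(V')$ occur as $x$ and $V'$ vary. Choose $m$ so large that each has the same sign as its value at $m$.

By Lemma~\ref{Sat}(1), the saturation $\F$ of $\F_{V'}$ is a submodule. Since $V'\subset H^0(\F(n))$, Lemma~\ref{Sections} gives $r\dim V'\le r_\F\,p$. If the inequality is strict, then $\delta(V')>0$. If not, then $\beta(\F)=0$ and $V'=H^0(\F(n))$. In that case $V'$ generates $\F(n)$, so $\F_{V'}=\F$ and $\delta(V')=0$.

Let $\lambda$ be a one parameter subgroup of $\SL(V)$, with increasing weight filtration $V_{\le j}$. Its Hilbert--Mumford weight at $x$ is $p^{-1}\sum_j\delta(V_{\le j})(m)$, and its limit is the quotient onto $\bigoplus_j\F_{V_{\le j}}/\F_{V_{\le j-1}}$ (\cite[\S1]{Si1}, \cite[4.4.3, 4.4.4]{HL}). So $x$ is semistable. The weight is zero exactly when $V_{\le j}=H^0(\F_j(n))$ for a filtration $(\F_j)$ by submodules with $\beta=0$. The limit is then the point of $\fP$ given by $\bigoplus\F_j/\F_{j-1}$. Every such filtration arises from some $\lambda$.

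The closed orbit in the closure of the orbit of $x$ in $\ol\fP^{ss}$ is reached by a one parameter subgroup \cite[Thm.~1.4]{Ke}. Its weight is zero, since the limit is semistable. So this closed orbit lies in $\fP$. Applied to $\gr\E$, the same argument shows that the orbit of $\gr\E$ is closed. As $x$ degenerates to $\gr\E$, the last assertion follows. Moreover, the closed invariant set $\ol\fP^{ss}\setminus\fP$ cannot meet the fibre of $\varpi$ through $x$, because it would contain the closed orbit. We take for $M$ the complement of its image.
\end{proof}

Let $N\subset M$ be the image of the nilpotent locus. It is closed in $M$ and $\Gm$-invariant. A module is nilpotent if and only if its graded module is. Hence $\varpi^{-1}(M\setminus N)$ parametrizes exactly the semistable Hitchin pairs.

\section{Specialization of semistable modules}

Let $\E$ be a semistable module on $X_K$, and let $j\colon X_K\to X_A$ be the inclusion. A \emph{lattice} is a coherent subsheaf $\fE\subset j_*\E$ with $\fE_K=\E$. It is flat over $A$, and any two lattices are commensurable. We call $\E$ \emph{integral} if, for one and hence for every lattice $\fE$, there is an integer $c$ with
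\begin{equation}\label{integral}
R_k\fE\subset t^{-c}\fE\qquad\text{for all }k\ge0.
\end{equation}
By faithful flatness, this can be tested after any extension of $A$. It is equivalent to the existence of an invariant lattice, namely $\sum_kR_k\fE$. An invariant lattice is a family of modules over $A$, since $\eps\fE\subset\fE$ forces $\eps\in A$.

The following proof adapts Langton's method \cite{Lt}, \cite[2.B]{HL}.

\begin{Prop}\label{Langton}
Let $y\in M(K)$ be the point defined by $\E$. Then $\spe(y)\in M$ if and only if $\E$ is integral. In that case, $\spe(zy)\in N$ whenever $v(z)>0$.
\end{Prop}

\begin{proof}
Suppose that $\spe(y)\in M$. By Section~\ref{GIT}, after an extension of $A$ the module $\E$ comes from an $A$-point of $\varpi^{-1}(M)=\fP$. So it is integral.

Conversely, let $\fE$ be an invariant lattice. We may assume that the residue field is algebraically closed. It suffices to find an invariant lattice with semistable special fibre.

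A general linear projection gives a finite morphism $f$ from the schematic support of $\fE$ to $\P^d_A$, and $f_*\fE$ is torsion free. If $\fE'\supset\fE$ is a lattice with $\dim(\fE'/\fE)<d$, then $f_*\fE'\subset(f_*\fE)^{\vee\vee}$. So there is a largest such lattice $\fE_0$. By maximality, its special fibre $t^{-1}\fE_0/\fE_0$ is pure. It is invariant, because $(R_k\fE_0+\fE)/\fE$ is a quotient of $R_k*(\fE_0/\fE)$ and so has dimension less than $d$.

Suppose that $\fE_i$ is an invariant lattice with pure special fibre $\E_i$. Saturating a non-saturated submodule increases $\beta$. So, by (B2), $\beta$ attains a maximum on the submodules of $\E_i$, and all maximizers are saturated. Let $\F_i$ be a maximizer of least multiplicity, and put $\G_i:=\E_i/\F_i$. Submodules of $\G_i$ have $\beta\le0$, and proper submodules of $\F_i$ have $\beta<\beta(\F_i)$. If $\beta(\F_i)=0$, we are done. Otherwise put $\fE_{i+1}:=\ker(\fE_i\to\G_i)$. There is an exact sequence of modules
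$$0\lra\G_i\lra\E_{i+1}\lra\F_i\lra0.$$
So $\E_{i+1}$ is pure and $\beta(\F_{i+1})\le\beta(\F_i)$. Equality implies that $\F_{i+1}\to\F_i$ is surjective.

Assume that the process does not stop. Then all $\E_i$ belong to one family $\fS(c)$. By Theorem~\ref{Bounded} and (B2), the $\beta(\F_i)$ take finitely many values, so they become constant. From then on, the multiplicities of the $\F_i$ do not decrease, so they become constant too. After renumbering, all maps $\F_{i+1}\to\F_i$ are isomorphisms, by purity. Hence so are the maps $\G_i\to\G_{i+1}$, that is, the maps
$$t\colon\fE_i/\fE_{i+1}\lra\fE_{i+1}/\fE_{i+2}.$$
It follows that $\fE_0/\fE_l$ is flat over $A/t^l$ for every $l$, with special fibre $\G_0$. The scheme of quotient modules of $\fE_0$ with Hilbert polynomial $P_{\G_0}$ is of finite type over $A$, and we have shown that $t$ is not nilpotent on it. So its generic fibre is not empty. This gives a submodule of $\E_{\ol K}$ with $\beta=\beta(\F_0)>0$, a contradiction.

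Finally, let $v(z)>0$. Then $z\cdot\E$ is integral, so it has an invariant lattice $\fE$ with semistable special fibre. By (\ref{integral}) for the original action, $z^kR_k\fE\subset t\fE$ for large $k$. So this special fibre is nilpotent.
\end{proof}

\begin{Cor}\label{Hyp}
The sets $N\subset M\subset Y$ satisfy the assumptions of Section~\ref{Quot}.
\end{Cor}

\begin{proof}
After an extension of $A$, every point of $M(K)$ is given by a module $\E$. So (b) is part of the proposition. Choose a lattice $\fE$ and replace it by $R_0\fE$. Then $zR_1\fE\subset\fE$ for $v(z)\gg0$, so $z\cdot\E$ is integral. This proves (a). A nilpotent module is integral, as (\ref{integral}) concerns only finitely many $k$. So all specializations of points of $N$ lie in $M$, and hence in $N$. Thus $N$ is closed in $Y$.
\end{proof}

\section{The moduli space of semistable Hitchin pairs}

By Corollary~\ref{Hyp} and Proposition~\ref{Proper}, we obtain a proper $S$-scheme
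$$\M=\M^{ss}_{(R,P)}:=(M\setminus N)/\Gm$$
with $\Q$-line bundles $\Theta$ and $D$. It is a categorical quotient of $\fP^*:=\varpi^{-1}(M\setminus N)$ by $\GL(V)\times\Gm$, and the same is true over each of its open subsets.

\subsection{Positivity of the boundary class}
A flat family of sheaves on $\P^\nu_T$ with Hilbert polynomial $P$ has a Chow divisor (\cite{Fo}, \cite[Ch.~II]{KM}). This is a relative effective Cartier divisor of multidegree $(r,\dots,r)$ on the product of $d+1$ dual projective spaces, and it commutes with base change. For a pure sheaf on a fibre, its points are the tuples of hyperplanes whose intersection meets the support. In particular, it determines the support as a set.

Let $\mathbf C$ be the projective space over $S$ of all divisors of this multidegree. The morphism $\fP^*\to\mathbf C$ is invariant, so it induces $\gamma\colon\M\to\mathbf C$.

\begin{Prop}\label{Nef}
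The class $D$ is nef on the fibres of $\gamma$.
\end{Prop}

\begin{proof}
Let $g$ map a smooth projective curve $C$ to a fibre of $\gamma$, lying over the geometric point $s$ of $S$. After a finite cover, we have a point $y\in M(K)$ and a divisor $\Gamma=\sum q_x\,x$ as in Lemma~\ref{Degree}, and $y$ is given by a non-nilpotent module $\E$ on $X_K$. We must show that $\deg\Gamma\ge0$. Since $\gamma\circ g$ is constant, the support of $\E$ is $W_K$ for a closed subset $W\subset X_s$.

Let $j\colon X_K\to X_s\times C$ be the natural map, and choose a coherent subsheaf $\fE\subset j_*\E$ with generic fibre $\E$. By Proposition~\ref{Langton}, the module $z\cdot\E$ is integral at $x$ if $v_x(z)=q_x$. Outside a finite subset of $C$, we have $q_x=0$ and $R_0\fE+R_1\fE\subset\fE$. Hence there is a divisor $\Gamma_0$ on $C$ such that
\begin{equation}\label{growth}
R_k\fE\subset\fE(\Gamma_0+k\Gamma)\qquad\text{for all }k\ge0.
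\end{equation}

Let $W_i$ be the reduced irreducible components of $W$. The associated points of $\fE$ are the generic points of the $W_i\times C$. So $\fE$ has a finite filtration whose factors are torsion free sheaves on these varieties. Each factor embeds into $(\O_{W_i}(a)\boxtimes\O_C(\Gamma_1))^\oplus$, for a suitable integer $a$ and divisor $\Gamma_1$. By the K\"unneth formula,
$$H^0\bigl(\fE\otimes(\O(n')\boxtimes\O_C(\Gamma'))\bigr)=0\qquad\text{for \emph{all} }n'\in\Z,\text{ if }\deg\Gamma'<-\deg\Gamma_1.$$
Every coherent sheaf $\F$ on $X_s$ is a quotient of some $\O(-n')^\oplus$. Therefore
\begin{equation}\label{vanish}
\mathrm{Hom}\bigl(\F\boxtimes\O_C,\fE(\Gamma')\bigr)=0\qquad\text{if }\deg\Gamma'<-\deg\Gamma_1.
\end{equation}

Choose a surjection $\F_0\boxtimes\O_C(-\Gamma_2)\to\fE$, with $\F_0$ coherent on $X_s$. Then $R_k\fE$ is a quotient of $(R_k*\F_0)\boxtimes\O_C(-\Gamma_2)$. If $\deg\Gamma<0$, then (\ref{growth}) and (\ref{vanish}), with $\Gamma'=\Gamma_0+\Gamma_2+k\Gamma$, give $R_k\fE=0$ for $k\gg0$. But $\E$ is not nilpotent.
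\end{proof}

\subsection{S-equivalence and the main theorem}
Two semistable Hitchin pairs are \emph{S-equivalent} if their graded modules are equivalent Hitchin pairs. Individual Jordan--H\"older factors may be nilpotent, and all factors are rescaled by the same scalar.

\begin{Thm}\label{Main}
Let $S$ be a noetherian scheme, $X\subset\P^\nu_S$ a closed subscheme, $R$ an operator algebra on $X$, and $P$ a Hilbert polynomial. Suppose that $\deg P\le2$ or that $R$ is polarized.

{\rm i)} The scheme $\M$ is projective over $S$. More precisely, $\Theta+wD$ is ample relative to $\gamma$ for every rational $w>w_0$.

{\rm ii)} There is a natural transformation $M^{ss}_{(R,P)}\to h_\M$ through which every natural transformation from $M^{ss}_{(R,P)}$ to an $S$-scheme factors uniquely.

{\rm iii)} The geometric points of $\M$ are the S-equivalence classes of semistable Hitchin pairs of type $(R,P)$.

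{\rm iv)} An open subscheme of $\M$ is a coarse moduli space for $M^s_{(R,P)}$.

{\rm v)} The locus $\eps=0$ is the zero set of a section of a multiple of $D$. Its complement corepresents the functor of semistable modules with $\eps=1$.
\end{Thm}

\begin{proof}
By Propositions~\ref{Nef} and~\ref{Ample}, $\Theta+wD$ is ample on the fibres of the proper morphism $\gamma$. So it is relatively ample \cite[4.7.1]{EGA}. Since $\mathbf C$ is projective over $S$, this proves i).

Given a family of semistable Hitchin pairs, local trivializations of $\fM$ and $\pi_*\E(n)$ define local morphisms to $\fP^*$. On overlaps, they differ by the action of $\GL(V)\times\Gm$. Thus natural transformations from $M^{ss}_{(R,P)}$ to a scheme are the same as invariant morphisms from $\fP^*$ to it. This proves ii).

Assertion iii) follows from Proposition~\ref{Points}, because $\M$ is a geometric quotient of $M\setminus N$. The stable locus in $\fP^*$ is open. By iii), it is a union of fibres of $\fP^*\to\M$, each of which is one orbit. So it is the preimage of an open subscheme, and iv) follows.

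Finally, $\eps$ is a function of weight one on $M$, so $\eps^l$ is a section of $lD$. In a family where $\eps$ vanishes nowhere, it trivializes $\fM$. This gives v).
\end{proof}

In Example~\ref{Examples}(ii), the open part in v) is the moduli space of semistable $\Lambda$-modules of \cite{Si1} and \cite{La3}. The complement parametrizes the non-nilpotent semistable $\gr\Lambda$-modules up to rescaling and S-equivalence. We do not assert that the open part is dense.

\subsection{The de Rham moduli space}
Let $S$ be a connected quasi-projective complex scheme, $X\to S$ smooth and projective with connected fibres, and $G$ a complex reductive group. Simpson's space $M_{\rm Hod}(X/S,G)\to S\times\mathbb A^1$ has the de Rham moduli space over $1$ and the Dolbeault moduli space over $0$. Let $U_G$ be the open set of its points whose $\Gm$-orbit has no limit for $z\to\infty$. By \cite[\S11]{Si3}, the geometric quotient $\ol M_{\rm DR}(X/S,G):=U_G/\Gm$ is proper over $S$.

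\begin{Cor}\label{deRham}
The compactification $\ol M_{\rm DR}(X/S,G)$ is projective over $S$.
\end{Cor}

\begin{proof}
Choose an embedding $G\subset\GL_k$. Let $R$ be given by the differential operators of $X/S$, and put $P=kP_{\O_X}$. Passing to associated vector bundles defines an equivariant morphism $\iota\colon M_{\rm Hod}(X/S,G)\to M$ over $S\times\mathbb A^1$. The de Rham and Dolbeault spaces of $X_s$ for $\GL_k$ are open and closed in the corresponding fibres of $M$. Those for $G$ are finite over them \cite[\S9, Cor.~9.15 and 9.19]{Si2}. So $\iota$ is finite on each fibre over $S\times\mathbb A^1$.

A finite equivariant morphism reflects the existence of limits, and points with $\eps\ne0$ are not in $N$. By (\ref{limits}), we get $\iota(U_G)\subset M\setminus N$. The induced morphism $\ol M_{\rm DR}(X/S,G)\to\M$ is proper and has finite fibres. So it is finite, and Theorem~\ref{Main} applies.
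\end{proof}

\subsection{The Hitchin map}
For Higgs bundles, the coefficients of the characteristic polynomial, together with $\eps$, give sections of multiples of $D$ without common zeros. These define the compactified Hitchin map of \cite{Sch} and \cite{dC}. In general there is no such map: ``nef'' cannot be replaced by ``semiample'' in Proposition~\ref{Nef}.

Indeed, let $X$ be a complex elliptic curve, and let $R$ be given by the translation $\sigma$ by a non-torsion point. The Poincar\'e bundle satisfies $\sigma^*\mathcal P\cong\mathcal P\otimes\fM$ for a non-torsion line bundle $\fM$ of degree zero on $\mathrm{Pic}^0(X)$. With $\eps=0$, this is a family of stable Hitchin pairs with constant support. Its classifying morphism pulls $lD$ back to $\fM^l$, and no positive power of $\fM$ has a non-zero section. So $D$ is not semiample, even on the locus $\eps=0$.

\begin{thebibliography}{AHH}
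\bibitem[Al]{Al} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).
\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
\bibitem[AF]{AF} D. Arinkin, R. Fedorov, \emph{An example of the Langlands correspondence for irregular rank two connections on $\P^1$}, arXiv:1003.6112.
\bibitem[AV]{AV} M. Artin, M. Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra 133 (1990).
\bibitem[dC]{dC} M. A. de Cataldo, \emph{Projective compactification of Dolbeault moduli spaces}, arXiv:1812.07086.
\bibitem[dCZ]{dCZ} M. A. de Cataldo, S. Zhang, \emph{Projective completion of moduli of $t$-connections on curves in positive and mixed characteristic}, arXiv:2104.12209.
\bibitem[Fo]{Fo} J. Fogarty, \emph{Truncated Hilbert functors}, J. Reine Angew. Math. 234 (1969).
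\bibitem[FK]{FK} V. Franjou, W. van der Kallen, \emph{Power reductivity over an arbitrary base}, Doc. Math., Extra Vol. Suslin (2010).
\bibitem[GRT]{GRT} D. Greb, J. Ross, M. Toma, \emph{Variation of Gieseker moduli spaces via quiver GIT}, arXiv:1409.7564.
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III}, Publ. Math. IH\'ES 11 (1961) and 17 (1963).
\bibitem[Hau]{Hau} T. Hausel, \emph{Compactification of moduli of Higgs bundles}, J. Reine Angew. Math. 503 (1998).
\bibitem[Hi]{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge, 2010.
\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem[Kl]{Kl} S. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. 84 (1966).
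\bibitem[KM]{KM} F. Knudsen, D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976).
\bibitem[La1]{La1} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004); addendum, 160 (2004).
\bibitem[La2]{La2} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).
\bibitem[La3]{La3} A. Langer, \emph{Moduli spaces of semistable modules over Lie algebroids}, arXiv:2107.03128.
\bibitem[Lt]{Lt} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).
\bibitem[Ni]{Ni} N. Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. 62 (1991).
\bibitem[PRT]{PRT} M. Pavel, J. Ross, M. Toma, \emph{Uniform boundedness of semistable pure sheaves on projective manifolds}, arXiv:2403.12855.
\bibitem[Sch]{Sch} A. Schmitt, \emph{Projective moduli for Hitchin pairs}, Internat. J. Math. 9 (1998); alg-geom/9611008.
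\bibitem[Se]{Se} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).
\bibitem[Si1]{Si1} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).
\bibitem[Si2]{Si2} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).
\bibitem[Si3]{Si3} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997); alg-geom/9604005.
\bibitem[VdB]{VdB} M. Van den Bergh, \emph{A translation principle for the four-dimensional Sklyanin algebras}, J. Algebra 184 (1996).
\bibitem[Yo]{Yo} K. Yokogawa, \emph{Moduli of stable pairs}, J. Math. Kyoto Univ. 31 (1991).
\end{thebibliography}
\end{document}
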